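\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\tf}{\tilde f}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}

\title{Detecting right-veering diffeomorphisms in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orbegozo Rodriguez showed that left-veering arcs in an open book can be detected from a basis of arcs and its image. We replace that criterion by a connectivity test in a graph. If a basis of $n$ arcs meets its image $I$ times, we deduce that a shortest left-veering arc meets the basis at most $5\sqrt{nI}$ times, which is optimal up to the constant. For a product of $\ell$ standard Dehn twists, we decide the right-veering property, and find a left-veering arc when there is one, in time $O(\ell\log^3\ell)$. The implied constant is polynomial in the Euler characteristic.
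\end{abstract}

\maketitle

\section{Introduction}

By work of Giroux \cite{Giroux}, every contact structure on a closed oriented $3$-manifold is supported by an open book $(\Sigma,\varphi)$, where $\Sigma$ is a compact oriented surface and $\varphi$ is a diffeomorphism fixing its boundary. An arc in $\Sigma$ is \emph{left-veering} if $\varphi$ turns it to the left at its starting point, and $\varphi$ is \emph{right-veering} if there is no such arc. Honda, Kazez and Mati\'c \cite{HKM} proved that a contact structure is overtwisted precisely when one of its supporting open books has a left-veering arc. Whether a given monodromy has one is a question about infinitely many arcs, and it is not settled by testing the arcs of a \emph{basis}, that is, a family of disjoint arcs cutting $\Sigma$ into a disc.

Orbegozo Rodriguez \cite{OR} made the problem finite. The main theorem of \cite{OR} says that, for a basis $\B$, a left-veering arc exists if and only if there is a suitable chain of \emph{extended towers}, which are families of immersed polygons with sides on $\B\cup\varphi(\B)$. The chain has a tower for each segment of the arc, and its length is bounded by the number of intersections of $\B$ with $\varphi(\B)$. Listing all chains gives an algorithm. No running time is given, and the number of intersections can itself be exponential in the length of a word representing $\varphi$.

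This leaves two questions: how long can a shortest left-veering arc be, and how quickly can the property be decided? We answer both using a graph $G$ whose edges are intersection points of an arc with its own image. Some of its vertices, the \emph{roots}, lie on $\partial\Sigma$. Others, the \emph{left cells}, are recognised by a local test. The definitions are in Section \ref{sec:graph}.

\begin{theorem}\label{thm:length}
Let $\B$ be a basis of $\Sigma$ with $n$ arcs, and let $I$ be the number of points of $\B\cap\varphi(\B)$ in minimal position, endpoints included. Let $C$ be a component of $\partial\Sigma$.
\begin{enumerate}[(1)]
\item A left-veering arc starts on $C$ if and only if $G$ has a path from a root on $C$ to a left cell.
\item In that case, some left-veering arc starting on $C$ meets $\B$ at most $5\sqrt{nI}$ times.
\item For every even $n\geq4$ there are examples, with $I$ arbitrarily large, in which left-veering arcs exist and all of them meet $\B$ at least $\frac1{11}\sqrt{nI}$ times.
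\end{enumerate}
\end{theorem}

Thus the linear bound of \cite{OR} improves to a square root, and this is the correct order in both $n$ and $I$. Even so, an algorithm that builds the arc one segment at a time needs time exponential in $\log I$. Our second theorem avoids this.

\begin{theorem}\label{thm:time}
There is an algorithm that takes a mapping class $\varphi$ and a triangulation $\Delta$ of $\Sigma$, with $n$ interior edges and all vertices on $\partial\Sigma$. For each boundary component, it decides whether a left-veering arc starts there, and if so it returns the normal coordinates of one. The number of bit operations is at most
\begin{enumerate}[(1)]
\item $n^{O(1)}B\log^2B$, if $\varphi$ is given by the normal coordinates of the images of the edges, and these have at most $B$ bits;
\item $(nL)^{O(1)}\ell\log^3\ell$, if $\varphi$ is given as a product of $\ell$ positive or negative Dehn twists about curves that each cross $\Delta$ at most $L$ times.
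\end{enumerate}
The exponents are absolute constants.
\end{theorem}

The dependence on $B$ and $\ell$ is optimal up to logarithms, since the input has to be read. Moreover, $\varphi$ is trivial exactly when both $\varphi$ and $\varphi^{-1}$ are right-veering. So any improvement in the dependence on $\ell$ would improve the best known bound for the word problem, due to Bell and Schleimer \cite{BS}. The arc returned need not be a shortest one. We also do not decide tightness, since a right-veering open book can support an overtwisted structure.

\subsection{Strategy of the construction}
In the universal cover, consider a left-veering path that crosses as few arcs of the basis as possible. Minimality forces each arc it crosses to meet its own image, with a definite sign. These intersection points project to a path in $G$.

A simple path in $G$ can be fixed pointwise by $\varphi$. We use this to turn it into an embedded left-veering arc of at most twice the length. We also use it to show that, wherever the path runs parallel to itself for $h$ steps, the basis meets its image $h^2$ times. This gives the square root.

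For a triangulation, $G$ lies in a larger graph with only $O(n)$ branch points, whose edges are long but have coordinates that are easy to write down. Searching $G$ then amounts to comparing $O(n)$ pairs of long arcs. We reduce these comparisons to geometric intersection numbers on an auxiliary surface.

\subsection{Relationship to earlier work}
The idea of following a left-veering arc along fixed segments, through points of $\alpha\cap\varphi(\alpha)$, comes from \cite{OR}, although our proofs use none of its results. The graph $G$ is a surface analogue of the one used by Goldstein and Turner \cite{GT} for fixed subgroups of free groups. The smoothings in Section \ref{sec:results} are versions of Luo's product of curves \cite{Luo}. Our bands resemble the streets of Erickson and Nayyeri \cite{EN}. Composing mapping classes through intersection matrices is due to Dynnikov \cite{Dyn}, and doing so by repeated halving to Bell and Schleimer \cite{BS}.

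There are two other approaches to the problem. For connected boundary, Baldwin, Ni and Sivek \cite{BNS} characterise right-veering monodromies by knot Floer homology, which decides the property without producing an arc. One can also use the Nielsen--Thurston form of $\varphi$ and its fractional Dehn twist coefficients \cite{HKM,IK1,IK2}. On a fixed surface, the canonical reducing curves can be found in polynomial time \cite{BW} and pseudo-Anosov data in quadratic time \cite{MSTY}. Baroni \cite{Baroni} finds the Nielsen--Thurston type in time that is also polynomial in the surface. We know of no earlier bound for the right-veering problem that is polynomial in both the surface and the word, or subquadratic in the word on an arbitrary fixed surface.

\subsection{Outline}
Section \ref{sec:prelim} fixes conventions and Section \ref{sec:graph} introduces the graph. Section \ref{sec:results} proves the criterion, the upper bound and Theorem \ref{thm:time}. Section \ref{sec:examples} gives the examples showing that the bound is sharp.

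\section{Preliminaries}\label{sec:prelim}

Throughout, $\Sigma$ is a compact connected oriented surface with nonempty boundary, other than a disc, and $\varphi$ fixes $\partial\Sigma$ pointwise. Arcs are oriented and properly embedded.

Give the interior of $\Sigma$ a complete hyperbolic metric in which every end is a funnel, and regard $\partial\Sigma$ as its boundary at infinity. The universal cover is the Poincar\'e disc together with a family of open intervals in its boundary circle. Lifts of homeomorphisms extend to the whole circle. Given a point $\tp$ of the circle, we order the other points clockwise starting from $\tp$. Seen from $\tp$, this is the order from left to right.

\begin{definition}\label{def:lv}
Let $\gamma$ be a path with endpoints on $\partial\Sigma$. Lift it to a path from $\tp$ to $q$, and let $\tilde\varphi$ be the lift of $\varphi$ fixing $\tp$. Then $\gamma$ is \emph{left-veering} if $\tilde\varphi(q)<q$.
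\end{definition}

For arcs this is the usual notion \cite[Section 2]{HKM}. The map $\tilde\varphi$ either moves the interval containing $q$ off itself, or acts on it as a deck transformation. Hence sliding the endpoints of $\gamma$ along $\partial\Sigma$ does not affect whether it is left-veering.

\begin{definition}
A \emph{decomposition} $\Delta$ of $\Sigma$ consists of a finite set of \emph{vertices} in $\partial\Sigma$, meeting every component, and of $n$ \emph{interior edges}. These are arcs between vertices, with disjoint interiors, that cut $\Sigma$ into polygons with at least three sides. The segments of $\partial\Sigma$ between consecutive vertices are the \emph{boundary edges}.
\end{definition}

Both bases and triangulations are decompositions. We draw all edges as geodesics, so that the polygons are ideal. A boundary edge is thereby pushed into the surface, and cuts off a half-plane which we call its \emph{lune}. On the boundary segment of each lune we choose a point, called a \emph{root}. A path is \emph{normal} if it crosses the edges transversely and never enters and leaves a polygon through the same side. A lift of a normal path crosses each lifted edge at most once.

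To avoid common endpoints we perturb $\varphi$. Let $\rho$ be a homeomorphism supported near the vertices that slides each of them slightly along $\partial\Sigma$, clockwise in the universal cover. Put $f=\rho\varphi$. A path starting at a root is left-veering if and only if $\tf(q)<q$, where $\tf$ is the lift of $f$ fixing $\tp$. Isotope $f$ rel boundary so that $\Delta'=f(\Delta)$ is geodesic. Then $\Delta$ and $\Delta'$ have no common vertex, and they cross in finitely many points. We write $e'=f(e)$ and $P'=f(P)$ for edges and polygons. When a lift $\tf$ is understood, we write $u'=\tf(u)$.

The quasi-linear running time rests on the following result. On a surface $F$, fix a pants decomposition together with dual and double dual curves, as in \cite[Section 3]{BS}. We call these the \emph{reference curves}. A multicurve with essential non-peripheral components is determined by its intersection numbers with them.

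\begin{theorem}[{Bell--Schleimer \cite[Theorem 1.2]{BS}}]\label{thm:BS}
Let $F$ be connected and oriented, with $\chi(F)\leq-2$. Suppose two multicurves are given by their intersection numbers with the reference curves, using $B$ bits in all. Then their geometric intersection number can be computed in time $|\chi(F)|^{O(1)}B\log^2B$.
\end{theorem}

The statement in \cite{BS} speaks of curves. Its coordinates and its algorithm, which runs on a pair of weighted train tracks, are set up for multicurves.

\section{The graph of positive points}\label{sec:graph}

A crossing of $\Delta$ with $\Delta'$ has four quadrants, each of which faces an interval of the circle in the universal cover. We call a quadrant \emph{open} if this interval, read clockwise, starts at an end of the edge of $\Delta'$ and finishes at an end of the edge of $\Delta$. At each crossing, two opposite quadrants are open.

\begin{definition}
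Let $x$ be a crossing of an edge $e$ with its own image $e'$. Choose a lift $\tilde x$, and let $(u,v)$ be the lift of $e$ through it. There is a unique lift $\tf$ for which $(u',v')$ passes through $\tilde x$. We call $x$ \emph{positive} if $u,u',v,v'$ occur in this order clockwise.
\end{definition}

This does not depend on which end is called $u$. The open quadrants at a positive point face $(u',v)$ and $(v',u)$, so each lies on corresponding sides of $e$ and $e'$.

\begin{definition}
A \emph{cell} is a component of $\operatorname{int}P\cap\operatorname{int}P'$, for a polygon $P$ of $\Delta$. A \emph{positive corner} of a cell is an open quadrant at a positive point that lies in the cell.
\end{definition}

A lift of a cell is the interior of a compact convex polygon $\tP\cap\tf(\tP)$. It determines $\tf$, and this is also the lift associated with each of its positive corners. An open quadrant at a positive point lies either in a cell or in a lune. Each boundary edge carries exactly one positive point, because only two lifts of boundary edges of $\Delta'$ cross a lift of it, and they do so with opposite signs. The open quadrant in the lune faces the root.

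\begin{definition}
The graph $G$ has the roots and the cells as vertices. It has an edge for each positive point, joining the vertices that correspond to its two open quadrants.
\end{definition}

\begin{definition}
Let $Q$ be a cell with a positive corner, and lift it to $\tP\cap\tf(\tP)$. Label the side $(u,v)$ of $\tP$ containing the corner so that the other vertices of $\tP$ lie clockwise from $u$ and before $v$. Order the circle starting from a point between $v'$ and $u$, so that $u<u'<v<v'$. Then $Q$ is a \emph{left cell} if $m'<m$ for some vertex $m$ of $\tP$.
\end{definition}

\begin{lemma}
This does not depend on the choice of positive corner.
\end{lemma}

\begin{proof}
Let another positive corner lie on the side $(u_1,v_1)$, with $u_1<v_1$. Then $u_1'<v_1'$, and positivity forces $u_1<u_1'<v_1<v_1'$. The order defined by the new corner starts at a point between $u_1'$ and $v_1$. Every vertex $m$ has $m\leq u_1$ and $m'\leq u_1'$, or else $m\geq v_1$ and $m'\geq v_1'$. So the new starting point does not separate $m$ from $m'$, and their order is unchanged.
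\end{proof}

\begin{remark}
Number the vertices of $\tP$ as $u=u_0<\dots<u_s=v$. Then $Q$ is a left cell exactly when it has an open corner on sides $(u_i,u_{i+1})$ and $(u_j',u_{j+1}')$ with $0\leq i<j<s$. Indeed, such a corner gives $u'_{i+1}\leq u_j'<u_{i+1}$. Conversely, between $m'$ and a larger $m$ some primed vertex is immediately followed by an unprimed one, and this pair gives such a corner. So $G$ and its left cells can be read from a labelled picture of $\Delta\cup\Delta'$ in linear time.
\end{remark}

Let $w$ be a simple path in $G$ from a root $p$ to a cell, passing through the positive points $x_0,\dots,x_k$ and the cells $Q_0,\dots,Q_k$. Roots are leaves of $G$, so $x_1,\dots,x_k$ lie on interior edges. We draw $w$ in $\Sigma$ using a geodesic ray from $p$ to $x_0$, geodesic \emph{chords} $x_ix_{i+1}$ across the cells $Q_i$, and a geodesic \emph{tail} from $x_k$ to a point $t\in Q_k$. This is an embedded path.

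Distinct positive corners of a cell lie on distinct sides, so $w$ is normal for both $\Delta$ and $\Delta'$. Lift it to a path $\tilde w$ from $\tp$. Inductively, the lift $\tf$ fixing $\tp$ is the one associated with every point and cell of $\tilde w$. Thus the sides that $w$ crosses in $\Delta'$ are the images of those it crosses in $\Delta$. By normality, $\tp$ lies between $v'$ and $u$ at each positive point, so we may test for left cells using the order from $\tp$.

\begin{lemma}\label{lem:fix}
We can isotope $f$ rel boundary, keeping $f(\Delta)=\Delta'$, so that it fixes $w$ pointwise.
\end{lemma}

\begin{proof}
The path $w$ meets an edge $e$ and its image $e'$ in the same points. We claim that these occur in the same order along both.

Let $x_i,x_j\in e$ with $i<j$. If $w$ crosses $e$ in the same direction at both points, follow it backwards from both. Otherwise, follow it forwards from $x_i$ and backwards from $x_j$. Either way, two strands enter a polygon through the same side, and we follow them until they leave some polygon through different sides. This must happen. In the first case, after $i$ steps only one strand is on a boundary edge. In the second, the strands approach each other along $w$, and they could meet without separating only if $w$ were not normal.

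Since the strands are disjoint, the sides through which they leave determine the order of $x_i$ and $x_j$ along $e$. They cross the corresponding sides of $\Delta'$, so we obtain the same order along $e'$.

We may therefore adjust $f$ along each edge so that it fixes every $x_i$. Now $f$ carries the pieces of $w$ in a polygon or lune to disjoint arcs in its image. These meet the boundary of the image in the same points as the pieces of $w$ do. An isotopy in each of these discs, rel boundary, completes the proof.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Minimal left-veering arcs}
The \emph{length} of a path is the number of times it crosses interior edges of $\Delta$. The path $w$ above has length $k$.

\begin{proposition}\label{prop:criterion}
A left-veering arc starts on $C$ if and only if $G$ has a path from a root on $C$ to a left cell. Let $k$ be the least length of such a path, and $N$ the least length of a left-veering arc starting at a root on $C$. Then $k\leq N\leq2k$.
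\end{proposition}

\begin{proof}
Suppose that a left-veering arc of length $N$ starts at a root $p$, and lift it from $\tp$. Sliding its endpoint gives a vertex $q$ with $q'<q$ that is separated from $\tp$ by at most $N$ interior edges. Among all vertices with $q'<q$, choose one separated from $\tp$ by the fewest edges. List these edges in order as $(u_i,v_i)$ for $0\leq i\leq j$, where $u_i<q<v_i$. The first is the boundary edge of $\tp$, and $j\leq N$.

Each $u_i$ and $v_i$ is separated from $\tp$ by fewer edges than $q$, so $u_i<u_i'$ and $v_i<v_i'$. Also $u_i'<q'<q<v_i$. Hence each of these edges crosses its image in a positive point. Consecutive points are corners of a common cell. The last cell is a left cell, since $q$ is a vertex of its polygon. So we have a path in $G$ of length at most $N$.

Conversely, let $w$ be a shortest path from a root on $C$ to a left cell. It is simple, and we take $f$ as in Lemma \ref{lem:fix}. Lift $w$ to $\tilde w$, ending at $\tilde t\in\tP\cap\tf(\tP)$, and let $m$ be a vertex of $\tP$ with $m'<m$. Let $\lambda\subset\tP$ and $\lambda'\subset\tf(\tP)$ be the geodesic rays from $\tilde t$ to $m$ and $m'$. The three paths $\tilde w,\lambda,\lambda'$ meet only at $\tilde t$.

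If $\lambda$ crosses no lift of $w$, then $\tilde w\cup\lambda$ projects to a left-veering arc of length $k$. Otherwise, let $c$ be the first lifted chord that $\lambda$ crosses, that is, the first chord in $\tP$ separating $\tilde t$ from $m$. It belongs to a lift $w_1\neq\tilde w$, starting at a point $p_1$. Since $\tf$ fixes $\tilde t$ and permutes the lifts of $w$, the first chord crossed by $\lambda'$ is $\tf(c)\subset\tf(w_1)$.

We have $\tf(w_1)\neq w_1$. Otherwise $\tf$ would fix $c$ pointwise, so $c$ would lie in $\tP\cap\tf(\tP)$, and $w$ would visit its last cell twice.

Now consider three paths from $\tilde t$. The first follows $\tilde w$ back to $\tp$. The second follows $\lambda'$ to $\tf(c)$, and then $\tf(w_1)$ back to $p_1'$. The third follows $\lambda$ to $c$, and then $w_1$ back to $p_1$. They are disjoint except at $\tilde t$, and they leave $\tilde t$ in the same directions as $\tilde w,\lambda',\lambda$. Their endpoints therefore have the same cyclic order as $\tp,m',m$. This says that $p_1'<p_1$.

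So the path that follows $w$, then $\lambda$ until it first meets $w$, and then returns along $w$, is left-veering. Pushing the return off $w$, to the side from which $\lambda$ arrives, makes it an embedded arc. Its length is at most $2k$.
\end{proof}

\subsection{The square root bound}

\begin{proposition}\label{prop:sqrt}
Let $J$ be the number of crossings between interior edges of $\Delta$ and interior edges of $\Delta'$. Every simple path $w$ in $G$ from a root to a cell has length $k\leq n+\sqrt{3nJ}$.
\end{proposition}

\begin{proof}
Assume $k>n$, and take $f$ as in Lemma \ref{lem:fix}. A \emph{gap} is a segment of an interior edge of $\Delta$ between consecutive points of $w$. There are at least $k-n$ gaps. Two gaps are \emph{adjacent} if, together with two chords, they bound a quadrilateral in a polygon of $\Delta$ whose interior misses $w$. Adjacency arranges the gaps into chains, which we call \emph{bands}. A band cannot close up, because $w$ contains no loop.

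We first show that there are at most $3n$ bands. Each band has two ends, an end being a side of a gap that does not face such a quadrilateral. Suppose that chords meet $s\geq2$ sides of a polygon. Being disjoint, they fall into at most $2s-3$ classes according to the pair of sides they join. If we ignore the tail, an end occurs where two classes are consecutive along a side. This happens at most $2(2s-3)-s=3s-6$ times. Altogether, chords meet at most $2n+1$ sides. The tail creates at most three more ends: two next to $x_k$, and one opposite it. So there are at most $3(2n+1)-6+3=6n$ ends.

Next, let $\sigma_1,\dots,\sigma_h$ be a band. We claim that the interiors of $f(\sigma_i)$ and $\sigma_j$ cross whenever $i\neq j$. Since $f$ fixes $w$, the geodesic segment $f(\sigma_i)$ has the same endpoints as $\sigma_i$. It leaves them on the same sides of $w$, and is otherwise disjoint from $w$. At a positive point, the six germs occur in the clockwise order
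\[
w,\ \Delta,\ \Delta',\ w,\ \Delta,\ \Delta'.
\]
Face along the band in the direction of increasing index. Then $f(\sigma_i)$ leaves the right endpoint of $\sigma_i$ forwards, into the quadrilateral between $\sigma_i$ and $\sigma_{i+1}$ if $i<h$. It cannot cross the chords that bound the band, and it cannot enter and leave a quadrilateral through the same gap. Nor can it run into an endpoint of another $\sigma_j$ from within the band, since the germ of $\Delta'$ on that side of $w$ belongs to $f(\sigma_j)$. It therefore crosses the interiors of $\sigma_{i+1},\dots,\sigma_h$. Likewise, starting from the left endpoint it runs backwards across $\sigma_{i-1},\dots,\sigma_1$. This proves the claim.

The band thus accounts for $h(h-1)$ crossings in the interiors of its gaps. Orienting the edges and adding the initial endpoint of each gap gives $h^2$. No crossing is counted twice, so the Cauchy--Schwarz inequality gives
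\[
J\geq\sum_{\text{bands}}h^2\geq\frac{(k-n)^2}{3n}.\qedhere
\]
\end{proof}

\subsection{Computing with systems of arcs}
A \emph{marked surface} is a compact connected oriented surface $S$ with $O(n)$ disjoint \emph{sides} of two kinds. The \emph{cuts} are arcs that divide $S$ into discs, and the \emph{gates} are intervals in $\partial S$. A \emph{system} is a properly embedded $1$-manifold, with endpoints in the gates, that meets each disc in segments joining distinct sides of that disc. Its \emph{coordinates} are the numbers of segments joining each pair of sides. They determine the system up to isotopy.

If $\mu$ and $\nu$ use different gates, let $i(\mu,\nu)$ be their minimal number of intersections under isotopies keeping each endpoint in its gate. This is the number of orbits of pairs of lifts with linked ends. We call a computation \emph{fast} if it takes time $n^{O(1)}B\log^2B$ on integers of at most $B$ bits.

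\begin{lemma}\label{lem:int}
There is a fast computation of $i(\mu,\nu)$.
\end{lemma}

\begin{proof}
Insert two unused gates between any two consecutive sides of each disc. Double $S$ along all the gates and delete the remaining boundary. This gives a punctured surface $F$ with $\chi(F)\leq-2$, cut into ideal polygons. Add diagonals to obtain an ideal triangulation. The systems double to normal multicurves $D\mu$ and $D\nu$, whose normal coordinates are sums of the given coordinates. No component is peripheral, because every puncture is an end of an unused gate. Taking geodesics in a metric invariant under the reflection shows that $i(D\mu,D\nu)=2i(\mu,\nu)$.

It remains to pass to the coordinates of Theorem \ref{thm:BS}. After filling the punctures, a canonical system of loops can be found in polynomial time \cite{LPVV}. Adding disjoint paths to the punctures gives standard generators of $\pi_1(F)$, each crossing polynomially many edges. The reference curves can be taken to be words of polynomial length in these generators. So we can list the triangles through which a normal reference curve $\delta$ passes. Let their number be $W=n^{O(1)}$.

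In the annular cover corresponding to $\delta$, these triangles form an annulus, and each has one edge on its left or right boundary. A lift of $D\mu$ that leaves the annulus does not return. So $i(D\mu,\delta)$ is the number of points of $D\mu$ on the left boundary, minus twice the number of arcs in the annulus with both ends there. Such an arc is embedded, so it passes through at most $W+1$ triangles. To count these arcs, take the strands that enter through one left edge and move forwards, and follow them for $W$ steps. At every step, the strands still in the annulus form an interval. The count therefore takes $O(W^2)$ additions and comparisons. We do the same for $D\nu$ and apply Theorem \ref{thm:BS}.
\end{proof}

\begin{remark}
This is our only use of Theorem \ref{thm:BS}. Replacing it by \cite[Theorem 1.1]{Lac}, which computes intersection numbers of normal $1$-manifolds in time polynomial in $n$ and $B$, gives a version of Theorem \ref{thm:time} that is polynomial in all parameters.
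\end{remark}

\begin{lemma}\label{lem:rank}
Let an arc $a$ of $\mu$ start at a gate $z$ containing no other endpoint. Let $Z$ be a gate next to $z$ containing $K$ endpoints of $\nu$. Lift $a$, and the $K$ strands of $\nu$ starting in $Z$, from adjacent lifts of the two gates. There is a fast computation of the number $R$ of these strands that end to the right of $a$.
\end{lemma}

\begin{proof}
Interchanging $z$ and $Z$ changes the linking of the lift of $a$ with these $K$ strands, and of no other orbit of pairs. With $Z$ on the left, $R$ of them are linked with it. With $Z$ on the right, $K-R$ are. So the two values of $i(\mu,\nu)$ differ by $2R-K$.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose each gate contains at most one endpoint of $\mu$. There is a fast computation of the coordinates of the arc $a$ of $\mu$ that starts at a given gate.
\end{lemma}

\begin{proof}
A \emph{diagonal} is an arc in one of the discs, with ends on $\partial S$ away from the sides, that meets each segment of $\mu$ at most once. The number of segments of $a$ joining two given sides is half an alternating sum of its crossing numbers with four diagonals. So it suffices to compute $k=|a\cap d|$ for each diagonal $d$.

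Let $K$ be a power of two just exceeding the number of segments of $\mu$. Replace each component of $\mu$ by a ribbon of $K$ parallel copies. Put the ends of each ribbon in new gates, immediately to the right of the old ones as seen looking into $S$. Smooth all crossings with $d$, so that a strand arriving at $d$ from either side moves one place to its right. The outermost strand on each side runs to a new gate at an end of $d$. The result is a system $\nu$, whose coordinates are found by polynomially many shifts, additions and comparisons.

In the universal cover, follow the $K$ strands that start next to $a$. They move one place to the right at each of the $k$ crossings. Thus $K-k$ of them reach the far end of the ribbon, where they end to the left of $a$. The other $k$ leave the ribbon on its right. A strand that enters another ribbon from one side can leave it only on the opposite side, and every ribbon separates the cover. So these $k$ strands never return, and they end to the right of $a$. Lemma \ref{lem:rank} now computes $R=k$.
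\end{proof}

\subsection{Triangulations}\label{sec:tri}
From now on $\Delta$ is a triangulation. For each edge $e$, put
\[
r_e=|e\cap\Delta'|,\qquad r_e'=|\Delta\cap e'|.
\]
In a triangle with sides $e_1,e_2,e_3$, the edges of $\Delta'$ form $c=(r_{e_1}+r_{e_2}-r_{e_3})/2\geq1$ parallel segments around the corner between $e_1$ and $e_2$, and similarly for the other corners. They divide the triangle into quadrilaterals, one hexagon, and three noncompact faces at its vertices.

We enlarge $G$ to a graph $H$ that uses the open quadrants at \emph{all} crossings. In each quadrilateral, join the two open corners. In each hexagon, join the three open corners to the centre. In each noncompact face, including those in the lunes, join the open corner, if there is one, to the ideal vertex or root of that face. We regard the ends on $\partial\Sigma$ as separate leaves, and we ignore bivalent vertices. Then $H$ has $O(n)$ vertices and edges, together with some closed curves. Paths in $H$ that do not backtrack are normal for both $\Delta$ and $\Delta'$.

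Let $S$ be obtained from $\Sigma$ by removing the lunes, small neighbourhoods of the vertices, and a small disc about the centre of each hexagon. We mark $S$ using the interior edges, together with one further cut from each hole to a corner of its triangle. Then $\mu=H\cap S$ is a system, and we give each of its $O(n)$ endpoints its own gate. In each triangle it consists of:
\begin{itemize}
\item $c-1$ parallel arcs around each corner;
\item an arc from each side to the hole;
\item an arc from the rightmost point of each side, as seen looking into the triangle, to the vertex on the right.
\end{itemize}
So its coordinates are computed directly from the numbers $r_e$. In the triangles of $\Delta'$, the graph $H$ has the mirror image of this description, with $r_e'$ in place of $r_e$. Pulling it back by $f$ gives a second system $\mu'$ on $S$, whose coordinates are computed from the numbers $r'_e$.

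A \emph{port} is an end of an edge of $H$ at a root, or at a positive corner of a hexagonal cell. A port determines an arc $a$ of $\mu$ and an arc $a'$ of $\mu'$. For a hexagonal cell, these are the arcs leaving the hole of its triangle towards the given side. For a root, they start at the leftmost endpoint of $\mu$, and the rightmost endpoint of $\mu'$, on its boundary edge. We regard these starting gates as corresponding to each other.

\begin{lemma}\label{lem:ports}
For the edge of $H$ leaving a port, exactly one of the following holds.
\begin{enumerate}[(a)]
\item It lies in $G$, contains no left cell, and ends at a root or at a hexagonal cell. Such a cell is not a left cell, and all three of its open corners are positive. In this case $a$ and $a'$ have the same coordinates.
\item It follows $G$ to a leaf that is a cell but not a left cell. In this case $a$ and $a'$ have different coordinates, and $a'$ ends to the left of $a$.
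\item It follows $G$ to a leaf that is a left cell. In this case $a$ and $a'$ have different coordinates, and $a'$ ends to the right of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the edge enters a cell through a positive corner, with $u<u'<v<v'$, and let $m$ be the third vertex of the triangle. We say that it turns left in $\Delta$ if it leaves through $(u,m)$, and right if it leaves through $(m,v)$. Turns in $\Delta'$ are defined in the same way. Since $u<m<v$ and $u'<m'<v'$, there are five possible orders.
\begin{center}
\begin{tabular}{lllll}
Order & Cell & Turn in $\Delta$ & Turn in $\Delta'$ & Other open corners\\ \hline
$u,u',m,m',v,v'$ & hexagon & & & both positive\\
$u,u',m,v,m',v'$ & quadrilateral & left & left & positive\\
$u,m,u',m',v,v'$ & quadrilateral & right & right & positive\\
$u,m,u',v,m',v'$ & quadrilateral & right & left & not positive\\
$u,u',m',m,v,v'$ & quadrilateral & left & right & not positive
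\end{tabular}
\end{center}
Only the last row is a left cell. The arc $a$ records the turns in $\Delta$, and $a'$ records those in $\Delta'$. They run together as long as the second or third row occurs. This continues until a root or the first row is reached, giving (a), or until the fourth or fifth row is reached, giving (b) or (c). In the last two cases the arcs leave a triangle through different sides. Their lifts never recross these sides, which determines the order of their ends.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Let $\Delta$ be the decomposition given by $\B$. Part (1) is Proposition \ref{prop:criterion}. The slide $\rho$ creates at most one crossing for each endpoint, and geodesics intersect minimally, so $J\leq I$. Also $I\geq2n$. Propositions \ref{prop:criterion} and \ref{prop:sqrt} give a left-veering arc of length at most
\[
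2n+2\sqrt{3nI}\leq(\sqrt2+2\sqrt3)\sqrt{nI}<5\sqrt{nI}.
\]
If it ends at a vertex, we slide it onto the adjacent boundary edge, which adds no crossing. This proves (2). Part (3) is Example \ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
For a mapping class $\psi$, let $M(\psi)$ be the matrix whose $(d,e)$ entry is the number of crossings of the edge $d$ with the geodesic $\rho\psi(e)$. Its columns are the normal coordinates of the images of the edges, so $M(\varphi)$ is the input in (1). Its row and column sums are the numbers $r_e$ and $r'_e$.

\emph{Deciding.} From these numbers we obtain $\mu$ and $\mu'$. Lemma \ref{lem:comp} gives the coordinates of all their arcs, and hence the vertices and edges of $H$. Given a port, comparing coordinates tells us whether case (a) of Lemma \ref{lem:ports} holds. If it does not, we place $a$ and $a'$ in separate gates, with their starting gates adjacent. Lemma \ref{lem:rank} then distinguishes (b) from (c).

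Start with the ports at the roots on $C$. Whenever case (a) leads to a hexagonal cell not yet visited, examine its other two ports. This explores the components of $G$ that contain these roots, and it examines $O(n)$ ports. By Proposition \ref{prop:criterion}, a left-veering arc starts on $C$ if and only if case (c) occurs. The whole computation is fast.

\emph{Finding an arc.} If (c) occurs, the search gives a simple path in $H$ from a root $p$ to a left cell. Continue it in $H$, without backtracking, until it reaches a leaf or a vertex already visited. In the second case, return from that vertex to $p$ along the initial part of the path. The resulting path $\gamma$ does not backtrack, and it becomes an embedded arc once the return is pushed off. It uses each edge of $H$ at most twice, so its normal coordinates are sums of numbers already computed.

Lift $\gamma$ from $\tp$. On leaving the left cell it crosses $(u,m)$ and $(m',v')$, in the notation of the last row of the table. It is normal for both triangulations, so it recrosses neither, and its endpoint $q$ satisfies $m'\leq q\leq m$. If $q<m$, then $q'<m'\leq q$. If $q=m$, then $q'=m'<q$. So $\gamma$ is left-veering. This proves (1).

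\emph{Words.} Let $e^+$ and $e^-$ denote the edge $e$ with its ends slid slightly clockwise and anticlockwise. Then
\[
M(\psi)_{de}=i(d,\psi e^+)=i(\psi^{-1}d^-,e),\qquad
M(\psi_1\psi_2)_{de}=i(\psi_1^{-1}d^-,\psi_2e^+).
\]
The normal coordinates of the last two arcs are a row of $M(\psi_1)$ and a column of $M(\psi_2)$. Mark $\Sigma$ by truncating the vertices, cutting along the interior edges, and placing two gates on each boundary edge. The two arcs are then systems that use different gates. By Lemma \ref{lem:int}, there is a fast computation of $M(\psi_1\psi_2)$ from $M(\psi_1)$ and $M(\psi_2)$.

We can draw the arcs so that any two segments cross at most once. Hence the sum of the entries of $M(\psi_1\psi_2)$ is at most the product of the corresponding sums for $\psi_1$ and $\psi_2$. For a single twist, we find the matrix in time $(nL)^{O(1)}$ by writing down and tightening the sequences of edges crossed. Thus a word of length $\ell$ has entries with $O(\ell\log(2nL))$ bits. Splitting the word in half, the time needed to find its matrix satisfies
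\[
T(\ell)\leq T(\lfloor\ell/2\rfloor)+T(\lceil\ell/2\rceil)+(nL)^{O(1)}\ell\log^2\ell .
\]
So $T(\ell)\leq(nL)^{O(1)}\ell\log^3\ell$, and (2) follows from (1).
\end{proof}

\section{Examples}\label{sec:examples}

It is shown in \cite{OR} that the length of a shortest left-veering arc is not bounded in terms of the surface alone. The following family attains the order $\sqrt{nI}$ in both variables.

\begin{example}\label{ex:sharp}
Let $m,K\geq1$ and $n=2m+2$. Let $\Sigma$ be a disc with outer boundary $C$ and holes $h_1,\dots,h_n$ in a row. The basis $\B$ consists of the straight arcs $\alpha_j$ from $h_j$ to $h_{j+1}$, for $j<n$, and $\alpha_n$ from $h_n$ to $C$.

For $0\leq i\leq m$, let $c_i$ be the round curve enclosing $h_{2i+1}$ and $h_{2i+2}$. For $1\leq i\leq m$, let $d_i$ be the round curve enclosing $h_1,\dots,h_{2i+1}$. Then $d_i$ meets $c_i$ twice and misses the other $c_j$. It meets $\B$ once, on $\alpha_{2i+1}$. Write $\tau$ for a right-handed Dehn twist, and put
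\[
\psi=\tau_{d_1}^K\cdots\tau_{d_m}^K,\qquad b_i=\psi(c_i),\qquad
\varphi=\tau_{\partial h_1}\tau_{\partial h_2}\,\tau_{b_0}^{-1}\,\tau_{b_1}\cdots\tau_{b_m}.
\]
The curves in the product defining $\varphi$ are disjoint. The first three meet $\B$ in $1$, $2$ and $1$ points, and each of the others in at most $2K+2$ points. Therefore
\[
I\leq2n+6+m(2K+2)^2\leq30mK^2.
\]

We now take geodesic representatives of all arcs and curves. An arc that crosses none of the twisting curves is fixed. Otherwise, lift it and let $\tilde c$ be the first lift of a twisting curve that it crosses. Beyond $\tilde c$, the map $\tilde\varphi$ is the composite of a deck translation along $\tilde c$ and a map that fixes the next complementary region. The latter map preserves each half-plane beyond that region. The translation moves each of these half-planes, and each point of the circle beyond $\tilde c$, entirely to the right if the twist is positive and entirely to the left if it is negative. So an arc is left-veering exactly when the first twisting curve it crosses is $b_0$.

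An arc starting on $h_1$ or $h_2$ first crosses a boundary-parallel twisting curve, if it crosses any. An arc starting on another hole starts inside some $b_i$ with $i\geq1$. Hence the left-veering arcs are those that start on $C$ and reach $b_0$ before meeting any other $b_i$. Such arcs exist, because the $b_i$ bound disjoint discs with holes.

Let $\gamma_0$ be the initial segment of one of them, from $C$ to $b_0$, and let $1\leq i\leq m$. We compute algebraic intersection numbers in the part of $\Sigma$ outside $b_0$. The arc $\psi(\alpha_{2i+1})$ lies inside $b_i$, so it misses $\gamma_0$. It is homologous to $\alpha_{2i+1}\pm Kd_i$. Since $d_i$ separates $C$ from $b_0$, we have $\gamma_0\cdot d_i=\pm1$. It follows that $|\gamma_0\cdot\alpha_{2i+1}|=K$. Summing over $i$, every left-veering arc meets $\B$ at least $mK$ times.

Finally, $nI\leq4m\cdot30mK^2<(11mK)^2$. So every left-veering arc meets $\B$ at least $\frac1{11}\sqrt{nI}$ times. By Theorem \ref{thm:length}(2), $I$ tends to infinity with $K$. This proves Theorem \ref{thm:length}(3).
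\end{example}

\begin{remark}
Fix $m$ and a triangulation in this example. The images of the edges have normal coordinates with $O(\log K)$ bits, while every left-veering arc has at least $K$ segments. Any method that treats the segments one at a time, including the chains of towers in \cite{OR}, therefore needs time exponential in the size of this input. Theorem \ref{thm:time} finds a left-veering arc in time $O(\log K\,(\log\log K)^2)$.
\end{remark}

\begin{thebibliography}{MSTY}

\bibitem[BNS]{BNS} J.~A. Baldwin, Y.~Ni and S.~Sivek, \emph{Floer homology and right-veering monodromy}, arXiv:2204.04093.

\bibitem[Bar]{Baroni} F.~Baroni, \emph{Uniformly polynomial-time classification of surface homeomorphisms}, arXiv:2402.00231.

\bibitem[BS]{BS} M.~C. Bell and S.~Schleimer, \emph{The word problem for the mapping class group in quasi-linear time}, arXiv:2511.02459.

\bibitem[BW]{BW} M.~C. Bell and R.~C.~H. Webb, \emph{Polynomial-time algorithms for the curve graph}, arXiv:1609.09392.

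\bibitem[Dyn]{Dyn} I.~Dynnikov, \emph{Counting intersections of normal curves}, arXiv:2010.01638.

\bibitem[EN]{EN} J.~Erickson and A.~Nayyeri, \emph{Tracing compressed curves in triangulated surfaces}, Discrete Comput. Geom. \textbf{49} (2013), 823--863.

\bibitem[Gir]{Giroux} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem[GT]{GT} R.~Z. Goldstein and E.~C. Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. \textbf{18} (1986), 468--470.

\bibitem[HKM]{HKM} K.~Honda, W.~H. Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

\bibitem[IK1]{IK1} T.~Ito and K.~Kawamuro, \emph{Essential open book foliation and fractional Dehn twist coefficient}, arXiv:1208.1559.

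\bibitem[IK2]{IK2} T.~Ito and K.~Kawamuro, \emph{On the fractional Dehn twist coefficients of branched coverings}, arXiv:1807.04398.

\bibitem[Lac]{Lac} M.~Lackenby, \emph{Some fast algorithms for curves in surfaces}, arXiv:2401.16056.

\bibitem[LPVV]{LPVV} F.~Lazarus, M.~Pocchiola, G.~Vegter and A.~Verroust, \emph{Computing a canonical polygonal schema of an orientable triangulated surface}, Proc. 17th Annual Symposium on Computational Geometry (2001), 80--89.

\bibitem[Luo]{Luo} F.~Luo, \emph{Simple loops on surfaces and their intersection numbers}, J. Differential Geom. \textbf{85} (2010), 73--115.

\bibitem[MSTY]{MSTY} D.~Margalit, B.~Strenner, S.~J. Taylor and S.~\"O. Yurtta\c{s}, \emph{Quadratic-time computations for pseudo-Anosov mapping classes}, arXiv:2408.07596.

\bibitem[OR]{OR} M.~Orbegozo Rodriguez, \emph{Detecting right-veering diffeomorphisms}, arXiv:2310.02210.

\end{thebibliography}

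\end{document}
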